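\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{result}{Result}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bn}{\hat{\mathbf{n}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Phase correlations and anomalous heating in chaotic billiards under rapid periodic driving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the exact leading-order statistics of the energy of a billiard particle driven at high frequency $\omega$ by a force of any fixed strength. Each collision shifts the phase of the drive at later collisions by an amount that survives as $\omega\to\infty$. We show that the drift and diffusion coefficients of Hodson and Jarzynski remain exact if the collision times obey no integer relations, and we prove that this is so for every periodic Lorentz gas with disjoint spherical scatterers. For the Sinai billiard in a box, which is also chaotic and ergodic, these coefficients fail at leading order, and we obtain the formula that replaces them. In a cube containing a ball, at every energy and for every nonzero uniform force, the limiting variance grows as $t\ln t$, with an explicit prefactor. The diffusion coefficient is therefore infinite. We also prove that the anomaly persists in the tail of the energy distribution up to times of order $\omega$.
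\end{abstract}

\maketitle

\section{Introduction}

Billiards are among the few chaotic systems whose response to a drive can be examined in detail. Collisions with moving walls have been used to model cosmic ray acceleration \cite{fermi}, one-body dissipation in nuclei \cite{blocki}, and absorption in driven cavities \cite{barnett}. More recently, billiards have entered the study of Floquet prethermalization, the slow heating of systems driven at high frequency \cite{mks,abanin}. Hodson and Jarzynski \cite{HJ}, building on their general theory \cite{HJ0}, argued that the energy of a rapidly driven particle diffuses in any chaotic, ergodic billiard. They found drift and diffusion coefficients proportional to $\omega^{-2}$, given by integrals over the wall. Their calculation treats the phases of the drive at different collisions as independent. To our knowledge it has been neither proved nor corrected since.

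In this paper we find the true joint distribution of these phases. Section \ref{setup} defines the model. In Section \ref{kicks} we obtain the high-frequency law of the energy change for a general billiard, without assuming chaos. In Section \ref{coeff} we use this law to prove the formulas of Ref.~\cite{HJ} for Lorentz gases with spherical scatterers, and to correct them for the Sinai billiard in a box. In Section \ref{anomalous} we show that the correction can dominate, so that no finite diffusion coefficient exists. Section \ref{discussion} relates these results to earlier work and states what remains unproved. The longer calculations are in the appendices.

Chaos and ergodicity thus do not determine how a rapidly driven billiard heats. What matters is whether its collision times satisfy integer relations. When they do, the heating depends nonlinearly on the force, however high the frequency.

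\section{Setup}
\label{setup}

A particle of unit mass moves in a compact region $Q$ of Euclidean space or of a flat torus, in dimension $d\geq2$. Between elastic reflections it obeys
\begin{equation}
\ddot\bx=-\nabla U(\bx)+\bF(\bx)\cos\omega t .
\end{equation}
Here $U$ and $\bF$ are smooth and independent of $\omega$, and neither need be small. The boundary consists of finitely many smooth walls, with outward normal $\bn$. We exclude cusps by requiring a smooth vector field $\mathbf X$ with $\mathbf X\cdot\bn\geq1$ on every wall.

The energy is $\cE=\frac12|\bv|^2+U$. As in Ref.~\cite{HJ}, we observe it after whole periods: $\Delta\cE$ is its change between time $0$ and the last multiple of $2\pi/\omega$ not exceeding $t$. Brackets $\langle\cdots\rangle$ denote an average over the initial condition $z=(\bx_0,\bv_0)$, with density $\rho$. Unless we say otherwise, $\rho=\delta(\cE-E)/\Sigma(E)$ is microcanonical, where $\Sigma$ is the density of states.

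Trajectories that graze a wall, hit an edge, or have infinitely many collisions in finite time have zero Liouville measure \cite{cfs}. We stop such a trajectory when it becomes singular. We take $E$ to be a regular value of $\cE$ whose shell contains only a null set of singular undriven trajectories. This allows almost every $E$, and every $E>0$ if $U=0$.

Reference \cite{HJ} predicts a Fokker-Planck equation for the energy, with drift and diffusion coefficients $g_1=G_1/\omega^2$ and $g_2=G_2/\omega^2$, where
\begin{align}
G_2&=2\int dS\int_{\bv\cdot\bn>0}d^d\bv\,\rho\,(\bF\cdot\bn)^2(\bv\cdot\bn)^3,\label{G2}\\
G_1&=\frac{1}{2\Sigma}\frac{\partial}{\partial E}(\Sigma G_2).\label{G1}
\end{align}
The coefficient $G_2$ is computed there from the variance at a fixed time $t$, in the limit $\omega\to\infty$. We begin with the same limit, and write $\epsilon=1/\omega$. The letters $c$ and $C$ denote positive constants independent of $\omega$.

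\section{Energy kicks and their phases}
\label{kicks}

We first record a bound that holds on every trajectory. In Appendix \ref{appA} we show that
\begin{equation}
|\Delta\cE|\leq C(1+t)/\omega\qquad(t\leq c\omega),
\label{bound}
\end{equation}
with constants that depend on the initial energy. The natural variable at fixed $t$ is therefore $\omega\Delta\cE$.

To find its distribution, we remove the fast oscillation from the velocity by defining $\bw=\bv-\epsilon\bF\sin\omega t$. Between collisions, $(\bx,\bw)$ follows the undriven motion up to errors of order $\epsilon^2$. At a collision, where the drive has phase $\theta$, the vector $\bw$ is reflected and then receives the kick
\begin{equation}
\delta\bw=-2\epsilon(\bF\cdot\bn)\,\bn\sin\theta .
\label{kick}
\end{equation}

Let $\bt=(t_1,\dots,t_N)$ list the collision times in $(0,t)$ of the \emph{undriven} trajectory from $z$. Let $a_k=(\bF_k\cdot\bn_k)(\bv_k\cdot\bn_k)$, where $\bv_k$ is the incoming velocity at collision $k$. That collision changes the energy by $2\epsilon a_k\sin\theta_k$, as found in Ref.~\cite{HJ}.

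The kicks also change the later collision times. Kick $j$ delays collision $k>j$ by $\epsilon M_{kj}\sin\theta_j$, where
\begin{equation}
M_{kj}=-2(\bF_j\cdot\bn_j)\,\bn_j\cdot\frac{\partial t_k}{\partial\bv_j^+}
\end{equation}
and $\bv_j^+$ is the outgoing velocity. The delay is small, but its product with $\omega$ is not. The phases therefore obey
\begin{equation}
\theta_k=\phi_k+\sum_{j<k}M_{kj}\sin\theta_j
\label{rec}
\end{equation}
up to $O(\epsilon)$, with $\phi=\omega\bt$. The sum in \eqref{rec} is lost if driven collision times are replaced by undriven ones, as they are in Appendix A of Ref.~\cite{HJ}. For any vector of phases $\phi$, we solve \eqref{rec} recursively and define
\begin{equation}
\xi_z(\phi)=2\sum_{k=1}^Na_k\sin\theta_k .
\label{xi}
\end{equation}

It remains to average over $\phi=\omega\bt(z)$. We call an integer vector $\bp$ a \emph{resonance} at $z$ if the gradient of $\bp\cdot\bt$ along the energy shell vanishes there. The resonances form a lattice $\Lambda(z)$. Let $\mathbb T(z)$ be the torus of phases satisfying $\bp\cdot\phi=0\bmod2\pi$ for all $\bp\in\Lambda(z)$, and let $d\phi$ be its normalized uniform measure.

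\begin{result}
\label{r1}
For every billiard of Section \ref{setup}, every fixed $t$, and every continuous function $f$,
\begin{equation}
\langle f(\omega\Delta\cE)\rangle=\Big\langle\int_{\mathbb T(z)}\!d\phi\,f\big(\xi_z(\omega\bt+\phi)\big)\Big\rangle+o(1)
\label{law}
\end{equation}
as $\omega\to\infty$.
\end{result}

The proof is in Appendix \ref{appA}. In all our applications, the resonances satisfy $\bp\cdot\bt=0$ for almost every $z$. Then $\omega\bt$ lies in $\mathbb T(z)$ and drops out of \eqref{law}. Thus $\omega\Delta\cE$ converges in distribution, with all its moments, to $\xi=\xi_z(\phi)$ with $\phi$ uniform on $\mathbb T(z)$. Since $\xi$ is odd in $\phi$, its mean is zero. We define
\begin{equation}
\sigma^2(t)=\lim_{\omega\to\infty}\omega^2\langle(\Delta\cE)^2\rangle=\langle\xi^2\rangle ,
\end{equation}
which in the microcanonical ensemble is also the limit of $\omega^2\,\mathrm{Var}(\cE)$.

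The mean absorbed energy is of order $\epsilon^2$, and follows from Liouville's theorem. Let $\rho=\varrho(\cE)$, where $\varrho$ is either smooth with compact support or a Boltzmann factor, and let $H'=\varrho$ with $H(\infty)=0$. Conservation of volume gives
\begin{equation*}
\int dz\,[H(\cE+\Delta\cE)-H(\cE)]=0 .
\end{equation*}
We expand to second order in $\Delta\cE$. The remainder is $O(\epsilon^3)$ by Appendix \ref{appA}, and so
\begin{equation}
\lim_{\omega\to\infty}\omega^2\langle\Delta\cE\rangle=-\frac12\int dE\,\Sigma(E)\varrho'(E)\,\sigma_E^2(t),
\label{fd}
\end{equation}
where $\sigma_E^2$ is the microcanonical value. This is a finite-time form of the fluctuation-dissipation relation of Ref.~\cite{HJ0}. In the canonical ensemble at inverse temperature $\beta$, the right side is $\frac12\beta\sigma^2(t)$.

\section{Drift and diffusion coefficients}
\label{coeff}

We call a billiard \emph{nonresonant} if $\Lambda(z)=\{0\}$ for every $t$ and almost every $z$. The $\phi_k$ are then independent and uniform. By \eqref{rec}, each $\theta_k$ is uniform given the earlier phases, so the $\theta_k$ are independent too. The collision flux is $\rho\,(\bv\cdot\bn)\,dS\,d^d\bv$, and hence
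\begin{equation}
\sigma^2(t)=2\Big\langle\sum_ka_k^2\Big\rangle=G_2t
\label{normal}
\end{equation}
for every $t$. By \eqref{fd}, the mean of $\omega^2\Delta\cE$ tends to $t\langle G_1\rangle$. Neither statement requires ergodicity.

If the billiard is also ergodic, then $2\sum_ka_k^2/t\to G_2$ on almost every trajectory. Given $z$, the terms of $\xi$ are independent, centered and bounded. Lindeberg's theorem then shows that $\xi/\sqrt t$ tends to a Gaussian of variance $G_2$.

Nonresonance must be checked for collision sequences of every length. In Appendix \ref{appB} we do this for spherical scatterers.

\begin{result}
\label{r2}
Let $U=0$, and let $Q$ be a flat torus, of any dimension $d\geq2$, outside finitely many disjoint closed balls. This billiard is nonresonant. The coefficients \eqref{G2} and \eqref{G1} are therefore exact, in the sense just described, for every smooth $\bF$.
\end{result}

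These billiards are ergodic \cite{sinai,sc,bcst}, so the Gaussian limit holds as well.

We now replace the torus by a cube of side $L$, with disjoint closed balls in its interior, and keep $U=0$. This billiard is the quotient of a toral one by reflections, so it too is chaotic and ergodic. We call the motion between successive collisions with balls a \emph{flight}, cut off at times $0$ and $t$. Each $|v_i|$ is constant during a flight. The collisions of one flight with the two walls perpendicular to axis $i$ form a \emph{run}. They are equally spaced in time:
\begin{equation}
t_{j+1}-2t_j+t_{j-1}=0 .
\label{second}
\end{equation}

Appendix \ref{appB} shows that the relations \eqref{second} generate $\Lambda(z)$ for almost every $z$. On $\mathbb T(z)$, the phases in each run therefore form an arithmetic progression. The first terms of these progressions, their increments, and the phases at the balls are all independent and uniform. If $\bF\cdot\bn$ vanishes on the flat walls, only the phases at the balls enter \eqref{rec} and \eqref{xi}, and \eqref{normal} still holds.

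For a uniform force the outcome is different. Consider a run in direction $i$, with collisions $j=0,\dots,n-1$. Kicks received up to the start of its flight leave these collisions equally spaced, and so only add an arithmetic progression to their phases. Kicks in the other runs of the same flight have no effect, because the coordinates separate. Within the run, kick $j$ changes $|v_i|$ by $2\epsilon(\bF\cdot\bn_j)\sin\theta_j$, which gives
\begin{equation}
M_{kj}=-2(k-j)L\,(\bF\cdot\bn_j)/v_i^2 .
\end{equation}
The sign of $\bF\cdot\bn_j$ alternates. We set $\vartheta_j=\theta_j+\pi$ where it is positive, and $\vartheta_j=\theta_j$ elsewhere. The second difference of \eqref{rec} is then Chirikov's standard map \cite{chirikov},
\begin{equation}
P_{j+1}=P_j+K\sin\vartheta_j,\qquad\vartheta_{j+1}=\vartheta_j+P_{j+1}
\label{std}
\end{equation}
modulo $2\pi$, with the parameter
\begin{equation}
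K=K_i\equiv 2|F_i|L/v_i^2 .
\end{equation}
Notice that $K_i$ does not depend on $\omega$.

Given all phases from earlier flights and at the preceding ball, the pairs $(\vartheta_0,\vartheta_1)$ of the runs in a flight are independent and uniform. Each phase at a ball is likewise uniform given all earlier ones. We have thus obtained the full limiting distribution.

\begin{result}
\label{r3}
For a uniform force in a cube containing disjoint balls,
\begin{equation}
\xi=\sum_{\rm balls}2a_k\sin\theta_k-\sum_{\rm runs}2|F_iv_i|\sum_{j=0}^{n-1}\sin\vartheta_j .
\label{xibox}
\end{equation}
Given $z$, the phases at the balls are independent and uniform, and each run is an independent orbit of \eqref{std} with uniformly distributed initial data.
\end{result}

Let an overbar denote the uniform average over initial data of \eqref{std}, and define
\begin{equation}
S_n(K)=\overline{\Big(\sum_{j=0}^{n-1}\sin\vartheta_j\Big)^2},\quad
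C_r(K)=\overline{\sin\vartheta_0\sin\vartheta_r}.
\end{equation}
Then \eqref{xibox} gives
\begin{equation}
\sigma^2(t)=\Big\langle\sum_{\rm balls}2a_k^2+\sum_{\rm runs}4F_i^2v_i^2S_n(K_i)\Big\rangle .
\label{varruns}
\end{equation}
The map preserves area, so $S_n=n/2+2\sum_{r=1}^{n-1}(n-r)C_r$. The terms $n/2$, together with the balls, reproduce $G_2t$. Also $C_1=0$. Using $\vartheta_2=2\vartheta_1-\vartheta_0+K\sin\vartheta_1$, we find $C_2=-\frac12J_2(K)$, the Bessel term of Rechester and White \cite{rw}. Counting pairs of collisions $r$ steps apart, we arrive at the formula that replaces \eqref{normal}:
\begin{equation}
\sigma^2(t)=G_2t+8\sum_iF_i^2\sum_{r\geq2}\int_{\tau>t_{ir}}\!\!d\Gamma_i\,v_i^2\,C_r(K_i)\,(t-t_{ir})_+ .
\label{corrected}
\end{equation}
Here $d\Gamma_i=\rho|v_i|\,dS\,d^d\bv$ is the flux leaving the two walls perpendicular to axis $i$, $\tau$ is the time until the next collision with a ball, $t_{ir}=rL/|v_i|$, and $x_+=\max(x,0)$.

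The correction is of the same order in $\omega$ as the main term. For example, take the speed $v$ and the force such that $0<|\bF|L\leq v^2$, and let $2L/v<t<3L/v$. Only $r=2$ contributes, with $K_i<9/2$. Since $J_2$ is positive on $(0,5)$, we have $\sigma^2(t)<G_2t$.

\section{Anomalous heating}
\label{anomalous}

We next consider long times, for a single ball of radius $R<L/2$ at the center of the cube. We use either the microcanonical ensemble with $d\geq3$, or the canonical ensemble with $d\geq2$.

By the mean ergodic theorem, the limit
\begin{equation}
D(K)=\lim_{n\to\infty}S_n(K)/n^2
\end{equation}
exists. It measures ballistic transport in the standard map. It is positive in the windows
\begin{equation}
2\pi l<K<2\sqrt{\pi^2l^2+1},\qquad l=1,2,\dots,
\label{windows}
\end{equation}
where the map has stable accelerator modes \cite{chirikov,karney}. In these modes $\sin\vartheta_j$ keeps one sign forever (see Appendix \ref{appC}).

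A run of $n$ collisions contributes about $4F_i^2v_i^2Dn^2$ to \eqref{varruns}, so long flights matter most. Reflection in the walls unfolds the billiard into a cubic lattice of balls. For each primitive integer vector $\nu$, taken up to sign, with
\begin{equation}
\lambda_\nu=L/|\nu|-2R>0,
\end{equation}
this lattice contains empty slabs of width $\lambda_\nu$ perpendicular to $\nu$. Because of these slabs, a flight lasts a further time $s$ with probability of order $1/s$. Summing over such flights in Appendix \ref{appC}, we obtain the following.

\begin{result}
\label{r4}
For every energy or temperature, every radius $0<R<L/2$, and every uniform force $\bF\neq0$,
\begin{equation}
\sigma^2(t)=[A+o(1)]\,t\ln t\qquad(t\to\infty),
\label{tlogt}
\end{equation}
where
\begin{equation}
A=\frac{8\chi L^{d-3}}{|Q|}\sum_\nu|\nu|\lambda_\nu^2\sum_iF_i^2\,\big\langle v_i^4D(K_i)\big\rangle_\nu>0 .
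\label{A}
\end{equation}
Here $|Q|$ is the volume of the billiard, $\chi$ is the probability density of one velocity component at zero, and $\langle\cdots\rangle_\nu$ is the average conditioned on $\bv\cdot\nu=0$.
\end{result}

To see that $A>0$, choose $i$ with $F_i\neq0$, and take $\nu$ along a different axis. The conditional density of $v_i$ is positive near zero. Hence $K_i$ takes all large values, including those in the windows \eqref{windows} with large $l$.

As an example, let $d=3$ and $R>L/\sqrt8$, with speed $v$ and a force of magnitude $F$ along an axis. Then $\chi=1/2v$, two slabs contribute, and
\begin{equation*}
A=\frac{16(L-2R)^2F^2v^3}{\pi|Q|}\int_0^{\pi/2}\!\!d\alpha\,\cos^4\!\alpha\;D\Big(\frac{FL}{E\cos^2\alpha}\Big).
\end{equation*}

The ratio of the true variance to the prediction $G_2t$ thus grows without bound. The same is true of the mean absorbed energy: by \eqref{fd}, in the canonical ensemble the limit of $\omega^2\langle\Delta\cE\rangle$ is asymptotic to $\frac12\beta A\,t\ln t$. This includes the planar Sinai billiard at every temperature.

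Result \ref{r4} sends $\omega$ to infinity before $t$. One might suspect that the anomaly is an artifact of this order of limits, since the energy gained in a long run changes $K_i$. However, most particles in an accelerator mode remain trapped as $K_i$ drifts. This gives a bound at finite frequency, also proved in Appendix \ref{appC}.

\begin{result}
\label{r5}
In the setting of Result \ref{r4}, let $\bF$ point along an axis. There are $c,t_0>0$ such that, for all large $\omega$,
\begin{equation}
\mathrm{Prob}\big(\Delta\cE\geq ct/\omega\big)\geq c/t\qquad(t_0\leq t\leq c\omega).
\label{tail}
\end{equation}
\end{result}

Over this range of times, the Fokker-Planck equation of Ref.~\cite{HJ} gives $\langle(\Delta\cE)^4\rangle=O(t^2/\omega^4)$. The true fourth moment is at least $c^5t^3/\omega^4$. Moreover, \eqref{tail} shows that the bound \eqref{bound} is sharp. In a general billiard, no particle changes its energy appreciably before a time of order $\omega$. In the Sinai billiard, a fraction at least of order $1/\omega$ does so at such a time, long before the diffusive time $\omega^2$.

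\section{Discussion}
\label{discussion}

We have found the high-frequency law of the energy change in a driven billiard, and evaluated it for two families of chaotic billiards that differ only in the presence of flat walls. The coefficients of Ref.~\cite{HJ} are exact for one family and fail for the other. They are always the linear-response answer at fixed $t$: without the sum in \eqref{rec}, two phases could be correlated only if $t_j-t_k$ or $t_j+t_k$ were stationary. The first correction, in \eqref{corrected}, involves three collisions. Departures from linear response under fast driving have also been studied in smooth many-body systems \cite{mori}, where the heating is exponentially slow.

Several ingredients of our analysis are old. The reduction of the one-dimensional Fermi-Ulam model to the standard map, and the resulting failure of random phases, go back to Refs.~\cite{ll,chirikov}. Similar effects are known in the heating of bounded plasmas \cite{kkt}. Resonances with a moving wall have been studied in stadium-like billiards \cite{loskutov}, and capture into resonance in rectangular ones \cite{itin}. The $t\ln t$ law for the \emph{displacement} in a Lorentz gas with infinite horizon is also well known \cite{bleher,sv,dettmann}. Long flights alone do not produce \eqref{tlogt}, however, since Result \ref{r2} covers infinite horizons. Phase locking is needed as well.

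Demers and Jarzynski \cite{dj} argued that phases become random, in any billiard, when the walls oscillate infinitely fast at a \emph{fixed} velocity amplitude. Our results do not conflict with theirs. Their limit sends $K$ to infinity, whereas a fixed force corresponds to a wall velocity of order $1/\omega$ and leaves $K$ finite.

Flat walls are not the only source of resonances. Successive chords of a focusing circular arc are equal, so \eqref{second} holds there too. We have not evaluated \eqref{law} for such billiards. The Bessel term in \eqref{corrected} decays at large $K$, which may explain the good agreement found in Ref.~\cite{HJ} for a strongly driven clover billiard.

Finally, Results \ref{r1}--\ref{r4} concern the limit $\omega\to\infty$ at fixed $t$, in which the coefficients are defined, and Result \ref{r5} extends to times of order $\omega$. We have not proved that the Fokker-Planck equation holds for the Lorentz gas up to times of order $\omega^2$. That would require control of the driven dynamics over far longer times, and we leave it open.

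\appendix

\section{}
\label{appA}

Here we prove \eqref{bound} and Result \ref{r1}.

\emph{Uniform bound.} Let $u$ bound the speed during $[0,t]$. Between collisions, $\mathbf X\cdot\bv$ changes at a rate of at most $C(1+u)^2$. Each collision lowers it by at least $2\bv_k\cdot\bn_k$. Since $|\mathbf X\cdot\bv|\leq Cu$, it follows that
\begin{equation}
\sum_k\bv_k\cdot\bn_k\leq C(1+t)(1+u)^2 .
\label{impulse}
\end{equation}
A bound of the same form therefore holds for the total variation of $\bF\cdot\bv$. Integrating $d\cE/ds=\bF\cdot\bv\cos\omega s$ by parts, we get
\begin{equation}
|\cE(s)-\cE(0)|\leq C\epsilon(1+t)(1+u)^2\qquad(s\leq t).
\label{apriori}
\end{equation}
As long as the energy has changed by less than $1$, we may take $u$ to be a constant. By continuity, this proves \eqref{bound}.

In any case we may take $u=|\bv_0|+Ct$. At fixed $t$, the quantity $\omega\Delta\cE$ is thus bounded by a polynomial in $|\bv_0|$, uniformly in $\omega$. So is $\xi_z$, by \eqref{impulse} for the undriven motion. We also have $|\Delta\cE|\leq Ctu$. These bounds justify averaging moments over a Boltzmann factor, and they control the remainder in \eqref{fd}.

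\emph{A single trajectory.} Fix a nonsingular $z$ with no collision at time $0$ or $t$. Between collisions,
\begin{equation}
\dot\bx=\bw+\epsilon\bF\sin\omega s,\quad
\dot\bw=-\nabla U-\epsilon(\bv\cdot\nabla)\bF\sin\omega s .
\end{equation}
Since $\dot\bx$ and $\dot\bv$ are bounded, an integration by parts shows that the time integral of each oscillating term is $O(\epsilon^2)$. By Gronwall's inequality, $(\bx,\bw)$ follows the undriven flow to this accuracy. At a collision, substituting $\bv=\bw+\epsilon\bF\sin\theta$ in the reflection law gives \eqref{kick} exactly.

The undriven collisions are transversal, and $\dot\bx=\bw+O(\epsilon)$. For small $\epsilon$, induction over the collisions therefore shows that the driven trajectory has the same collision sequence. It is the undriven trajectory perturbed by the kicks \eqref{kick} and by errors of order $\epsilon^2$. Collision data depend smoothly on such perturbations, so the driven collision times are
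\begin{equation}
t_k+\epsilon\sum_{j<k}M_{kj}\sin\theta_j+O(\epsilon^2),
\end{equation}
where $\theta_j$ are the true phases. Multiplying by $\omega$ gives \eqref{rec} with error $O(\epsilon)$. The recursion is triangular and Lipschitz, so the true phases differ from its solution by $O(\epsilon)$.

The function $\frac12|\bw|^2+U$ changes by $2\epsilon a_k\sin\theta_k+O(\epsilon^2)$ at collision $k$, and by $O(\epsilon^2)$ between collisions. It equals $\cE$ after whole periods. Hence $\omega\Delta\cE-\xi_z(\omega\bt)\to0$ for almost every $z$. By bounded convergence, we may replace $\omega\Delta\cE$ by $\xi_z(\omega\bt)$ in \eqref{law}.

\emph{The average.} Up to a null set, the shell is a countable union of open sets on which $N$ is constant and $\bt$ is smooth. It suffices to treat one of them. The function $f(\xi_z(\phi))$ is bounded and is continuous in $\phi$. By Fej\'er's theorem and dominated convergence, we may replace it by a finite sum of terms $b(z)e^{i\bp\cdot\phi}$, with $b$ bounded.

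The average of $e^{i\bp\cdot\phi}$ over $\mathbb T(z)$ is $1$ if $\bp\in\Lambda(z)$, and $0$ otherwise. For one term, the two sides of \eqref{law} therefore differ by
\begin{equation}
\big\langle b(z)\,e^{i\omega\bp\cdot\bt}\,\mathbf 1[\nabla(\bp\cdot\bt)\neq0]\big\rangle .
\end{equation}
On the set where its gradient is nonzero, $\bp\cdot\bt$ has an absolutely continuous distribution. The Riemann-Lebesgue lemma completes the proof.

\section{}
\label{appB}

Here we find all resonances for spherical scatterers. The idea of complexifying a billiard, and studying the square roots introduced by its collisions, comes from the work of Sim\'anyi and Sz\'asz on hard balls \cite{ss}. We combine it with the classical ping-pong argument for inversions in disjoint spheres.

We unfold the torus or cube into $\mathbb R^d$. The trajectory then moves among disjoint closed balls, and collisions with flat walls become crossings of the planes $x_i\in L\mathbb Z$. On an open set of initial conditions with a given collision sequence, the collision times are analytic, and they scale as $1/|\bv_0|$. If $\bp$ is a resonance on a set of positive measure, it follows that
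\begin{equation}
\bp\cdot\bt=\kappa/\sqrt q,\qquad q\equiv\bv_0\cdot\bv_0,
\label{relation}
\end{equation}
on some open set, with $\kappa$ constant. There are countably many vectors $\bp$ and collision sequences, so it suffices to find all identities \eqref{relation}.

Let the balls that are hit be $B_1,\dots,B_n$, with centers $\bc_k$ and radii $R_k$. Consecutive balls in this list are disjoint. In this appendix, $\bx_k$ and $\bv_k$ denote the position and velocity just \emph{after} the collision with $B_k$. The duration $s_k$ of the flight ending on $B_k$ is a root of
\begin{equation}
qs^2+2b_ks+h_k=0,
\label{quad}
\end{equation}
where $b_k=(\bx_{k-1}-\bc_k)\cdot\bv_{k-1}$ and $h_k=(\bx_{k-1}-\bc_k)^2-R_k^2$. Both $\bx_k$ and $\bv_k$ are polynomials in $\bx_0,\bv_0,s_1,\dots,s_k$.

Let $\cK_0$ be the field of complex rational functions of $(\bx_0,\bv_0)$, and let $\cK_k=\cK_{k-1}(s_k)$. We will show that
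\begin{equation}
\text{\eqref{quad} is irreducible over $\cK_{k-1}$,}\qquad\sqrt q\notin\cK_n .
\label{claim}
\end{equation}

\emph{Null lines.} Extend the dot product bilinearly to $\mathbb C^d$. Consider a sphere of radius $R$ about the origin, and a line $\by+s\bv$ with $\by$ real, $\bv\cdot\bv=0$, and $b=\by\cdot\bv\neq0$. The line meets the sphere at just one point $\bx$, where $s=(R^2-\by^2)/2b$. The reflected velocity $\bv'=\bv-2b\bx/R^2$ satisfies
\begin{equation}
\bv'=\frac{\by^2}{R^2}\Big(\bv-\frac{2b\,\by}{\by^2}\Big),\qquad
\bx-\frac{sR^2}{\by^2}\bv'=\frac{R^2\by}{\by^2}.
\label{null}
\end{equation}
Thus the reflected line passes through the inverse of $\by$ in the sphere. Its direction is a nonzero multiple of the image of $\bv$ under a real reflection that depends only on $\by$.

Fix $k$, and put $\by_{k-1}=\bc_k$. For $j=k-1,\dots,1$, let $\by_{j-1}$ be the inverse of $\by_j$ in sphere $j$. If $\by_j$ is outside $B_j$, then $\by_{j-1}$ is inside $B_j$ and differs from $\bc_j$. It is therefore outside $B_{j-1}$. By induction, all these points are real and finite, and $\by_{j-1}\neq\bc_j$ for $j<k$.

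Now start a complex trajectory at $z_*=(\by_0,\mathbf e+i\mathbf e')$, with $\mathbf e,\mathbf e'$ real and orthonormal, so that $q=0$. By \eqref{null}, its line after $j$ reflections passes through $\by_j$. For $j<k$, the coefficient $b_j$ is a nonzero multiple of
\begin{equation*}
(\by_{j-1}-\bc_j)\cdot O_{j-1}(\mathbf e+i\mathbf e'),
\end{equation*}
where $O_{j-1}$ is a real orthogonal matrix independent of $\mathbf e$ and $\mathbf e'$. We choose $\mathbf e$ so that none of these finitely many numbers vanishes. The first $k-1$ equations \eqref{quad} then have simple finite roots, which extend holomorphically to a neighborhood of $z_*$. The last line passes through $\bc_k$, so at $z_*$ we have $b_k=0$ and $h_k=-R_k^2$.

\emph{Proof of \eqref{claim}.} Assume that the first $k-1$ quadratics are irreducible. The roots just constructed then define an embedding of $\cK_{k-1}$ into the field of meromorphic germs at $z_*$. The discriminant $b_k^2-qh_k$ vanishes at $z_*$, and its differential there is $R_k^2\,dq\neq0$. It thus vanishes to order one, whereas the square of a meromorphic germ has even order. So the discriminant is not a square in $\cK_{k-1}$, which completes the induction.

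The same construction, with $\bc_{n+1}$ any real point outside $B_n$, embeds $\cK_n$ in a field of germs in which $q$ has order one. Hence $\sqrt q\notin\cK_n$.

\emph{The torus.} Since $\bp\cdot\bt\in\cK_n$, we must have $\kappa=0$ in \eqref{relation}. The collision times are $T_k=s_1+\dots+s_k$, and $T_k$ lies in $\cK_k$ but not in $\cK_{k-1}$. Hence $\bp$ cannot have a last nonzero entry. This proves Result \ref{r2}.

\emph{The cube.} Put $T_0=0$. In the flight that begins at time $T_k$, the collisions of run $i$ occur at the times $T_k+(jL-x_{k,i})/v_{k,i}$, for consecutive integers $j$. Therefore $\bp\cdot\bt=\sum_kW_k$, where
\begin{equation}
W_k=\alpha_kT_k+\sum_i\frac{\beta_{ki}L-\gamma_{ki}x_{k,i}}{v_{k,i}}\in\cK_k .
\end{equation}
Here $\gamma_{ki}=\sum_jp_j$ and $\beta_{ki}=\sum_jjp_j$ are sums over the run. For $k\geq1$, $\alpha_k$ is the entry of $\bp$ at the ball plus $\sum_i\gamma_{ki}$, and we set $\alpha_0=0$. Again $\kappa=0$. We must show that all these coefficients vanish, since this says precisely that $\bp$ is an integer combination of the second differences \eqref{second}.

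Suppose not, and take the largest $k$ with a nonzero coefficient. If $k=0$, then $W_0=0$ is a nontrivial identity between independent variables, which is impossible. If $k\geq1$, then $W_k\in\cK_{k-1}$. By \eqref{claim}, $W_k$ is then unchanged when we exchange the two roots of \eqref{quad}. In other words, it has the same value whether the reflection is computed at the point where the incoming line enters $B_k$, or at the point where it would leave.

This equality involves only the incoming line and velocity $\bv$. These range over an open set, because the billiard flow is a local diffeomorphism. By analytic continuation, the equality holds for all real lines crossing the ball.

Let $\bv'$ and $\bv''$ be the velocities reflected at the entry and exit points. Let $\hat{\mathbf r}$ be the unit radial vector at the entry point, and let $\cos\psi=\hat{\mathbf r}\cdot\bv'/|\bv'|>0$. The reflection law gives
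\begin{equation}
\bv=\bv'-2(\hat{\mathbf r}\cdot\bv')\hat{\mathbf r},\quad
\bv''=2(1-2\cos^2\psi)\bv-\bv' .
\end{equation}
Choose $\bv'$ with $v_i'=0$ and all other components nonzero. Choose $\hat{\mathbf r}$ with $\hat r_i\neq0$ and $\cos\psi$ small. Then no component of $\bv''$ vanishes.

Near such a line, the only term in the equality that can diverge is $(\beta_{ki}L-\gamma_{ki}x_{k,i})/v_i'$. Its numerator must therefore vanish at $x_{k,i}=c_{k,i}+R_k\hat r_i$, for a continuum of values of $\hat r_i$. Hence $\beta_{ki}=\gamma_{ki}=0$ for each $i$. Since the entry and exit times differ, $\alpha_k=0$ as well. This contradiction completes the proof.

\section{}
\label{appC}

Here we prove Results \ref{r4} and \ref{r5}.

\emph{Accelerator islands.} For $K$ in a window \eqref{windows}, the map \eqref{std} has a fixed point on the torus with $P=0$, $K\sin\vartheta_*=-2\pi l$, and $\cos\vartheta_*<0$. Define $\alpha\in(0,\pi/2)$ by $2\cos\alpha=2+K\cos\vartheta_*$. The deviation $y=\vartheta-\vartheta_*$ obeys
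\begin{equation*}
y_{j+1}-2y_j\cos\alpha+y_{j-1}=\pi l\,y_j^2+\tfrac13(1-\cos\alpha)y_j^3+O(y_j^4).
\end{equation*}
Substitute $y_j=Y\cos j\alpha'+Y^2(p_0+p_2\cos2j\alpha')+\cdots$. At second order in $Y$ we find $p_0=\pi l/[4(1-\cos\alpha)]$ and $p_2=-p_0/(1+2\cos\alpha)$. At third order,
\begin{equation*}
2\cos\alpha'-2\cos\alpha=Y^2\big[\pi l(2p_0+p_2)+\tfrac14(1-\cos\alpha)\big].
\end{equation*}
The bracket is positive. The fixed point is thus elliptic, has no resonance of order four or less, and has nonzero twist.

By Moser's theorem \cite{sm}, such a fixed point is surrounded by arbitrarily small invariant curves with Diophantine rotation numbers. By the version of this theorem with parameters \cite{bhs}, these curves may be chosen to persist, with fixed rotation number and smooth dependence on $K$, over a small interval of $K$. We choose one that bounds an invariant disc $\mathcal I(K)$ on which $K\sin\vartheta<-\pi l$. If this disc has area $|\mathcal I|$, then $S_n\geq n^2l^2|\mathcal I|/4K^2$. Hence $D(K)>0$.

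\emph{Long flights.} We use the following theorem of N\'andori, Sz\'asz and Varj\'u (Theorem 1 of Ref.~\cite{nsv}; see also Ref.~\cite{bleher} for $d=2$). Consider a periodic array of balls that has an empty slab of positive width, and a particle of fixed speed with uniformly distributed position and direction. As $s\to\infty$, the probability that $\tau>s$ is asymptotic to the sum, over the slabs, of the probabilities of remaining in one slab for a time $s$.

The slabs perpendicular to $\nu$ fill a fraction $L^{d-1}|\nu|\lambda_\nu/|Q|$ of the accessible volume. A particle in such a slab, with normal velocity $v_\perp$, remains there with probability $(1-s|v_\perp|/\lambda_\nu)_+$. Averaging over $v_\perp$ gives $[\chi\lambda_\nu+o(1)]/s$. The probability of remaining in two different slabs is $o(1/s)$.

Let $f(v_i)$ be $v_i^4$ times a bounded measurable function of $|v_i|$. We claim that
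\begin{equation}
\lim_{s\to\infty}s\,\langle f\,\mathbf 1[\tau>s]\rangle=\frac{\chi L^{d-1}}{|Q|}\sum_\nu|\nu|\lambda_\nu^2\,\langle f\rangle_\nu\equiv\mu(f).
\label{mu}
\end{equation}
If $\nu$ lies along axis $i$, then $f=O(s^{-4})$ for particles that remain in the slab, and the corresponding term vanishes. Otherwise $v_i$ has a density given $v_\perp$, and this density converges in $L^1$, with weight $v_i^4$, as $v_\perp\to0$. It is here that we need $d\geq3$ in the microcanonical case. The theorem shows that all other flights are negligible. In the canonical case we apply it at each speed $v$, and use dominated convergence with the bound $C/(vs)$ on the probability that $\tau>s$. This proves \eqref{mu}.

Let $\ell$ be the duration of a flight. Its square is the area of the set of pairs of times within that flight. By stationarity and \eqref{mu},
\begin{align}
\Big\langle\sum_{\rm flights}\ell^2f\Big\rangle&=2\int_0^tds\,(t-s)\langle f\,\mathbf 1[\tau>s]\rangle\nonumber\\
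&=[2\mu(f)+o(1)]\,t\ln t .
\label{ell2}
\end{align}

To apply this to \eqref{varruns}, fix an integer $m$ and put $D_m=\sup_{n\geq m}|S_n/n^2-D|$. Then $D_m\leq1/2$, $D_m\to0$ pointwise as $m\to\infty$, and
\begin{equation*}
|S_n-Dn^2|\leq D_mn^2+mn .
\end{equation*}
The length $n$ of a run differs from $|v_i|\ell/L$ by at most one. Collisions occur at a finite mean rate, so the balls, the terms $mn$, and the error in replacing $n$ by $|v_i|\ell/L$ together contribute $O(t)$ at fixed $m$. Equation \eqref{ell2} now shows that all limit points of $\sigma^2(t)/(t\ln t)$ lie within $8L^{-2}\sum_iF_i^2\mu(v_i^4D_m)$ of
\begin{equation*}
A=8L^{-2}\sum_iF_i^2\,\mu(v_i^4D).
\end{equation*}
Letting $m\to\infty$ proves Result \ref{r4}.

\emph{Trapping at finite frequency.} Let the force have magnitude $F$ and point along axis $1$. Until the particle meets the ball, $x_1$ evolves independently of the other coordinates. Between collisions $w_1$ is constant, and $x_1+\epsilon^2F\cos\omega t$ advances at velocity $w_1$.

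Let $u_j$ be the value of $|w_1|$ before collision $j$, and define $\vartheta_j$ from the true phase as in Section \ref{coeff}. For $u$ bounded away from zero and small $\epsilon$, the exact collision map is
\begin{align}
u_{j+1}&=u_j-2\epsilon F\sin\vartheta_j,\nonumber\\
\vartheta_{j+1}&=\vartheta_j+\pi+\frac{\omega L-\epsilon F(\cos\vartheta_j+\cos\vartheta_{j+1})}{u_{j+1}} .
\label{exact}
\end{align}
It preserves the flux measure $d\Gamma=(u-\epsilon F\sin\vartheta)\,du\,d\vartheta$. In terms of $P=\pi+\omega L/u$, it differs by $O(\epsilon)$ from \eqref{std} with $K=K(u)=2FL/u^2$.

Choose a compact interval $J$ of positive speeds on which $\mathcal I(K(u))$ depends smoothly on $u$. In the microcanonical case, we take $l$ large enough that $J$ lies below the particle's speed. Define
\begin{equation}
\mathcal T=\{(\vartheta,u):u\in J,\ (\vartheta,P)\in\mathcal I(K(u))\}.
\end{equation}
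A point of $\mathcal T$ can leave in one step only if $(\vartheta,P)$ is within $O(\epsilon)$ of the boundary of its disc, or $u$ is within $O(\epsilon)$ of an end of $J$.

Divide $J$ into intervals over each of which $P$ changes by $2\pi$. On each of them $K$ varies by $O(\epsilon)$. Summing over these intervals shows that $\Gamma(\mathcal T)$ is bounded below independently of $\omega$, while the set that leaves in one step has measure at most $C\epsilon$. Since $\Gamma$ is invariant, the points that leave within $n$ steps have measure at most $Cn\epsilon$. At least half of $\mathcal T$ therefore remains for $c\omega$ steps. At each of these steps, $u$ increases by at least $c\epsilon$.

Now restrict the initial conditions so that $x_d$ lies in the middle third of $(0,L/2-R)$ and $|v_d|<(L/2-R)/3t$. Such a particle cannot meet the ball before time $t$. This event has probability at least $c/t$. Given it, and for $t\geq t_0$, the pair $(x_1,v_1)$ has a density bounded below on $[0,L]\times J$.

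By Liouville's theorem, $dx_1\,dv_1$ is carried to the flux measure at the first collision. The time of that collision ranges over at least $c\omega$ periods, each of which contributes $\epsilon\,d\Gamma$. The distribution of $(\vartheta,u)$ at the first collision is thus at least $c\,\Gamma$ for $u\in J$. With conditional probability at least $c$, the particle is therefore trapped.

Reducing $c$ if necessary, a trapped particle stays in $\mathcal T$ up to any time $t\leq c\omega$. For $t\geq t_0$ it makes at least $ct$ collisions, and so gains an energy of at least $ct/\omega$. This proves \eqref{tail}.

\end{document}
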